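\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Defect lines in 3D nematic liquid crystal flow]{Motion of defect lines in the nematic liquid crystal flow in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wang conjectured that, for directors not confined to a hemisphere, the Ginzburg-Landau approximation of the three-dimensional nematic liquid crystal flow converges to a solution coupled with curves that move by curvature and are carried by the fluid, in the sense of Brakke. We show that this law depends on the viscosity, and that the Newtonian fluid is the borderline case. If the viscous stress grows like $|Du|^{p-1}$ for some $p>2$, we prove the law for limits of suitable solutions with bounded energy, dissipation and pressure. This gives global solutions on $\mathbb T^3$ for all finite energy data. For the Newtonian fluid the same compactness theorem is false. We construct smooth steady solutions of the unforced system in a ball whose energy concentrates on a straight line at rest in a uniform cross flow.
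\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the concentration of elastic energy in the simplified Ericksen-Leslie model of nematic liquid crystals. Let $\Omega$ be a bounded open subset of $\R^3$ or the torus $\mathbb T^3$, and let $Q_T=\Omega\times(0,T)$. The velocity, the pressure and the director $(u,P,d):Q_T\to\R^3\times\R\times\Sp^2$ satisfy
\begin{equation}\label{EL}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nabla\cdot S(Du)+\nabla P=-\nabla\cdot\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I\big),\\
\nabla\cdot u=0,\\
\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d.
\end{cases}
\end{equation}
Here $Du$ is the symmetric part of $\nabla u$ and $(\nabla d\odot\nabla d)_{ij}=\langle\partial_id,\partial_jd\rangle$. The viscous stress $S$ is a continuous, strictly monotone map of the symmetric matrices into themselves. We assume that, for some $p\ge2$,
\begin{equation}\label{S}
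S(0)=0,\qquad S(A):A\ge c|A|^p-C,\qquad |S(A)|\le C(1+|A|^{p-1}).
\end{equation}
The Newtonian fluid is $S(A)=2A$, with $p=2$. The case $p>2$ contains the shear-thickening fluids of Ladyzhenskaya \cite{lady}. It also contains
$$S(A)=2\big(1+(|A|-\Gamma)_+^{p-2}\big)A,$$
which is exactly Newtonian up to an arbitrary shear rate $\Gamma$.

The Newtonian system (\ref{EL}) was extracted by Lin \cite{lin89} from the theory of Ericksen and Leslie \cite{ericksen,leslie}. Lin-Liu \cite{LL} studied its Ginzburg-Landau approximation, in which the constraint $|d|=1$ is replaced by a penalty. In dimension two, global weak solutions were found by Lin-Lin-Wang \cite{LLW}, and the convergence of the approximation was proved by Kortum \cite{kortum} and Du-Huang-Wang \cite{DHW}. In dimension three, Lin-Wang \cite{LW} obtained global weak solutions when the initial director lies in a hemisphere. Kortum-Wang \cite{KW} treated axisymmetric data without swirl, and Lasarzik \cite{lasarzik} constructed measure-valued solutions for general data.

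The hemisphere condition keeps the energy from concentrating on curves. Without it, Lin-Wang \cite[Remark 1.4]{LW} expected a defect measure to appear. They conjectured that the limit and its defect measure solve (\ref{EL}) coupled with a transported curvature flow of $1$-varifolds in the sense of Brakke \cite{brakke}. Their model was the heat flow of harmonic maps, for which they had proved such a statement for weakly convergent sequences of solutions \cite{LW3}. For interfaces, which have codimension one, a coupled law of this kind was obtained by Liu-Sato-Tonegawa \cite{LST} for $p>\frac52$ in dimension three; see Liu-Tonegawa \cite{LT} for the Navier-Stokes/Allen-Cahn system in dimension two. We know of no earlier result on the conjectured law for (\ref{EL}).

In this paper we show that the compactness theorem behind the conjecture holds for every $p>2$ and fails for the Newtonian fluid. We first fix some notation. For $\epsilon>0$ and $d:\Omega\to\R^3$ put
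$$F_\epsilon(d)=\frac{(1-|d|^2)^2}{4\epsilon^2},\qquad \tau_\epsilon(d)=\Delta d+\frac1{\epsilon^2}(1-|d|^2)d.$$
For $\epsilon=0$ we require $|d|=1$ and put $F_0=0$, $\tau_0(d)=\Delta d+|\nabla d|^2d$. In both cases set
\begin{gather*}
e_\epsilon(d)=\tfrac12|\nabla d|^2+F_\epsilon(d),\qquad \sigma(d)=\nabla d\odot\nabla d,\\
\cT_\epsilon(d)=e_\epsilon(d)I-\sigma(d),\qquad f_\epsilon(d)=-\big(\langle\tau_\epsilon(d),\partial_id\rangle\big)_{i=1}^3.
\end{gather*}
If $d\in H^2_\loc$, then $\nabla\cdot\cT_\epsilon(d)=f_\epsilon(d)$. The Ginzburg-Landau system, which is (\ref{EL}) when $\epsilon=0$, reads
\begin{equation}\label{GL}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nabla\cdot S(Du)+\nabla P=\nabla\cdot\cT_\epsilon(d),\\
\nabla\cdot u=0,\\
\partial_td+u\cdot\nabla d=\tau_\epsilon(d).
\end{cases}
\end{equation}
Its energy flux is
$$J_\epsilon=\big(\tfrac12|u|^2+P\big)u-S(Du)u+\sigma(d)u+f_\epsilon(d).$$
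Let $m=\max\{p,3\}$, let $m'$ be the conjugate exponent, and let $\mathcal P=L^{m'}(Q_T)+L^2_tL^{4/3}_x(Q_T)$.

\begin{defn}\label{suitable}
Let $\epsilon>0$. A \emph{suitable solution} of (\ref{GL}) is a distributional solution with $u\in L^\infty_tL^2_x\cap L^p_tW^{1,p}_x$, $P\in\mathcal P$, $d\in L^\infty_tH^1_x$, $|d|\le1$ and $\tau_\epsilon(d)\in L^2(Q_T)$, such that for all $0\le\phi\in C_0^\infty(Q_T)$
\begin{equation}\label{LEI}
\iint\phi\big(S(Du):Du+|\tau_\epsilon(d)|^2\big)\le\iint\big(\tfrac12|u|^2+e_\epsilon(d)\big)\partial_t\phi+J_\epsilon\cdot\nabla\phi .
\end{equation}
\end{defn}

Smooth solutions satisfy (\ref{LEI}) with equality. The conjecture is not given a precise form in \cite{LW}. The next definition adapts the generalized Brakke flows of \cite{LW3} to the presence of a fluid.

\begin{defn}\label{brakkedef}
A \emph{Brakke solution} of (\ref{EL}) is a quadruple $(u,P,d,\nu)$, where $\nu=\{\nu_t\}$ is a measurable family of nonnegative measures of bounded mass, with the following properties.
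\begin{itemize}
\item[(i)] $u\in L^\infty_tL^2_x\cap L^p_tW^{1,p}_x$, $P\in\mathcal P$, $d\in L^\infty_tH^1_x(Q_T,\Sp^2)$, $\tau_0(d)\in L^2(Q_T)$, and the last two equations of (\ref{EL}) hold.
\item[(ii)] For a.e. $t$, $\nu_t=\theta\,\cH^1\llcorner\Sigma_t$ is $1$-rectifiable, with unit tangent $\bt$. There is a curvature $H\in L^2(d\nu_tdt)$, orthogonal to $\bt$, such that
\begin{equation}\label{firstvar}
\nabla\cdot\big(\cT_0(d)+\bt\otimes\bt\,\nu_t\big)=f_0(d)+H\nu_t.
\end{equation}
\item[(iii)] $\partial_tu+u\cdot\nabla u-\nabla\cdot S(Du)+\nabla P=f_0(d)+H\nu_t$.
\item[(iv)] The precise representative of $u$ is locally integrable with respect to $(|\nabla d|^2dx+d\nu_t)dt$. With $u^\perp=u-(u\cdot\bt)\bt$, for all $0\le\phi\in C_0^\infty(Q_T)$
\begin{equation}\label{BI}
\begin{aligned}
&\iint\phi\big(S(Du):Du+|\tau_0(d)|^2\big)+\iint\phi|H|^2\,d\nu_tdt\\
&\qquad\le\iint\tfrac12\big(|u|^2+|\nabla d|^2\big)\partial_t\phi+J_0\cdot\nabla\phi
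+\iint\big(\partial_t\phi+(H+u^\perp)\cdot\nabla\phi\big)\,d\nu_tdt .
\end{aligned}
\end{equation}
\end{itemize}
\end{defn}

For smooth fields and smooth curves of constant multiplicity, $H$ is the curvature vector and (\ref{BI}) says that the normal velocity of the curves is $H+u^\perp$. If $\nu=0$, a Brakke solution is a weak solution of (\ref{EL}) whose time slices are suitable in the sense of \cite[Definition 5.1]{LW}.

Our first result needs no condition on the range of the director.

\begin{thm}\label{existence}
Let $p>2$ and $\Omega=\mathbb T^3$. Let $u_0\in L^2$ be divergence free and $d_0\in H^1(\Omega,\Sp^2)$. There are $\epsilon_k\to0$ and global suitable solutions of (\ref{GL}) with $\epsilon=\epsilon_k$ and initial value $(u_0,d_0)$ that converge, in the sense of (\ref{conv}) below, to a Brakke solution on $\Omega\times(0,\infty)$. For a.e. $t>0$ it satisfies
\begin{equation}\label{GEI}
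\begin{aligned}
&\frac12\int_\Omega\big(|u|^2+|\nabla d|^2\big)(t)+\nu_t(\Omega)+\int_0^t\!\!\int_\Omega\big(S(Du):Du+|\tau_0(d)|^2\big)\\
&\qquad+\int_0^t\!\!\int_\Omega|H|^2\,d\nu_sds\le\frac12\int_\Omega\big(|u_0|^2+|\nabla d_0|^2\big).
\end{aligned}
\end{equation}
As $t\to0$ outside a null set, $(u,d)(t)\to(u_0,d_0)$ in $L^2\times H^1$ and $\nu_t(\Omega)\to0$.
\end{thm}

Theorem \ref{existence} rests on the following local compactness theorem.

\begin{thm}\label{compactness}
Let $p>2$, $T<\infty$ and $\epsilon_k\to0$. Let $(u_k,P_k,d_k)$ be suitable solutions of (\ref{GL}) in $Q_T$ with $\epsilon=\epsilon_k$, such that
\begin{equation}\label{bound}
\sup_k\Big[\operatorname*{ess\,sup}_t\int_\Omega\big(|u_k|^2+e_{\epsilon_k}(d_k)\big)+\iint_{Q_T}\big(|\nabla u_k|^p+|\tau_{\epsilon_k}(d_k)|^2\big)+\|P_k\|_{\mathcal P}\Big]<\infty .
\end{equation}
Then there is a Brakke solution $(u,P,d,\nu)$ such that, along a subsequence,
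\begin{equation}\label{conv}
(u_k,d_k)\to(u,d)\ \text{in }L^2_\loc,\qquad e_{\epsilon_k}(d_k(t))\,dx\rightharpoonup\tfrac12|\nabla d(t)|^2dx+\nu_t\ \text{ for a.e. }t.
\end{equation}
\end{thm}

For the Newtonian fluid the defect need not follow the flow. Let $\be_1,\be_2,\be_3$ be the standard basis and let $\ell$ be the $x_3$-axis.

\begin{thm}\label{newtonian}
Let $S(A)=2A$, let $a,R>0$ and let $\Omega=B_R\subset\R^3$. For every small $\delta>0$ there is $\epsilon_0(\delta)\in(0,\delta]$ such that, for $0\le\epsilon\le\epsilon_0(\delta)$, the system (\ref{GL}) has a smooth steady solution $(u,P,d)$ on $\overline\Omega$ with $|d|\le1$. As $\delta\to0$, uniformly in $\epsilon$:
\begin{itemize}
\item[(i)] $u\to a\be_1$ in $H^1$, $P\to0$ in $L^{3/2}$, $\tau_\epsilon(d)\to0$ in $L^2$, and $d\rightharpoonup\be_3$ in $H^1$;
\item[(ii)] $e_\epsilon(d)\,dx\rightharpoonup4\pi\,\cH^1\llcorner\ell$;
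\item[(iii)] $d$ differs by $o(1)$ in $H^1$ from a harmonic bubble of width $\delta$ centered on a circle of curvature
\begin{equation}\label{law}
\kappa=\frac{a+o(1)}{\log(1/\delta)} .
\end{equation}
\end{itemize}
These solutions satisfy (\ref{bound}) with $p=2$, and their limit is not a Brakke solution. Hence Theorem \ref{compactness} is false for the Newtonian fluid.
\end{thm}

\begin{rem}
A Galilean transformation turns Theorem \ref{newtonian} into a sequence whose velocity tends to zero, while the straight defect line translates with the arbitrary speed $a$. So no local law involving only $u$, $d$ and $\nu_t$ determines the velocity of a Newtonian defect line. Formula (\ref{law}) shows what is lost in the limit: the line slips through the fluid at $\log(1/\delta)$ times its curvature. This is the logarithm of slender-body theory \cite{batchelor}.
\end{rem}

\begin{rem}
We state what is not proved here. The solutions of Theorem \ref{newtonian} are driven through $\partial\Omega$, and their boundary values depend on $\delta$. They refute the Newtonian analogue of the compactness theorem of \cite{LW3}. They do not decide the conjecture for one fixed initial value with the no-slip condition. For $p>2$ we do not show that $\nu=0$, nor that the multiplicity $\theta$ is quantized.
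\end{rem}

Both parts of the paper come from one fact: functions in $W^{1,p}(\R^3)$ have traces on curves if and only if $p>2$. No parabolic monotonicity formula is available, so for Theorem \ref{compactness} we work on time slices, as in \cite{LW}. The steps are as follows.

\noindent(i) On each slice the energy measure has a one-dimensional density bound whose constant is square integrable in time.\\
(ii) For $p>2$ this controls the cubic flux $\sigma(d)u$, so that the energy measures converge at a.e. time.\\
(iii) On slices with bounded tension, the limit of the energy measure determines the limits of the stress and of the force.\\
(iv) The force is then compact enough to identify the nonlinear viscous stress.

For Theorem \ref{newtonian} we perturb a bubble by a Lyapunov-Schmidt reduction. Related gluing constructions for finite time blow-up appear in \cite{DPW,DPPW,LLWWZ}. Here the translation mode is balanced by bending the line, and the dilation mode by a small solution of the drift equation away from the core. The fluid comes to rest in the core at a cost of order $1/\log(1/\delta)$ in dissipation.

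The paper is arranged as follows. Section 2 contains the density bound and the trace inequality. Section 3 describes the defect measure on a slice. Section 4 constructs suitable solutions for $p>2$. Section 5 develops the linear theory near a bubble, and Section 6 uses it to construct steady Newtonian flows. The three theorems are proved in Section 7.

\section{Density bound and trace inequality}

In this section we prove the two estimates that control the energy flux. The first is a form of the monotonicity inequality \cite[Lemma 3.1]{LW}.

\begin{lemma}\label{density}
Let $\epsilon>0$, $d\in H^2_\loc(\Omega,\R^3)$ and $E=\int_\Omega e_\epsilon(d)$. For every compact $K\subset\Omega$ and every ball $B_r(x_0)$,
$$\int_{K\cap B_r(x_0)}e_\epsilon(d)\le C_K\big(E+E^{1/2}\|\tau_\epsilon(d)\|_{L^2(\Omega)}\big)\,r .$$
\end{lemma}

\begin{proof}
It suffices to consider $x_0=0\in K$ and $r\le r_0$, where $r_0$ is small and depends only on $K$ and $\Omega$. Let $\zeta\in C_0^\infty(B_{2r_0},[0,1])$ equal $1$ on $B_{r_0}$. We test $\nabla\cdot\cT_\epsilon=f_\epsilon$ with $Y=\zeta x/\max\{|x|,r\}$. In $B_r$ we have $\cT_\epsilon:\nabla Y=r^{-1}\tr\cT_\epsilon\ge r^{-1}e_\epsilon$. Outside $B_r$ we have
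$$\cT_\epsilon:\nabla\frac{x}{|x|}=\frac1{|x|}\Big(2F_\epsilon+\Big|\frac{\partial d}{\partial|x|}\Big|^2\Big)\ge0 .$$
Therefore $r^{-1}\int_{B_r}e_\epsilon\le C\int|\nabla\zeta|e_\epsilon+\int|f_\epsilon|$, and the lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

We write $u^r$ for the standard spatial mollification of $u$ at scale $r$.

\begin{lemma}\label{trace}
Let $p>2$. Let $\mu$ be a measure on a compact set $K\subset\Omega$ with $\mu(B_r(x))\le Mr$ for all balls. For $u\in W^{1,p}(\Omega)$ and small $r$,
$$\|u-u^r\|_{L^p(\mu)}\le Cr^{1-2/p}M^{1/p}\|\nabla u\|_{L^p(\Omega)} .$$
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $|u^r(x)-u^{r/2}(x)|^p\le Cr^{p-3}\int_{B_r(x)}|\nabla u|^p$. Fubini's theorem then gives
$$\int|u^r-u^{r/2}|^p\,d\mu\le CMr^{p-2}\int_\Omega|\nabla u|^p .$$
Since $p>2$, we may sum the $p$-th roots over the scales $2^{-j}r$. The limit of $u^{2^{-j}r}$ is the precise representative of $u$ at $\cH^1$-a.e. point, hence $\mu$-a.e.
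\end{proof}

\section{Defect measure of the approximated Ginzburg-Landau equation}

In this section we identify the limits of the stress and of the force on a time slice. We use the following result of Lin-Wang. It consists of Claims 6.1 and 6.2 in the proof of \cite[Theorem 6.1]{LW}, which build on \cite{lin99} and do not use the condition on the range.

\begin{thm}[\cite{LW}]\label{LWthm}
Let $\epsilon_k\to0$, $|d_k|\le1$ and $d_k\rightharpoonup d$ in $H^1(\Omega)$. Assume
\begin{equation}\label{slicebound}
\sup_k\int_\Omega\big(e_{\epsilon_k}(d_k)+|\tau_{\epsilon_k}(d_k)|^2\big)<\infty .
\end{equation}
After passing to a subsequence, there is a relatively closed $1$-rectifiable set $\Sigma\subset\Omega$ of locally finite $\cH^1$-measure such that $d_k\to d$ in $H^1_\loc(\Omega\setminus\Sigma)$ and $F_{\epsilon_k}(d_k)\to0$ in $L^1_\loc(\Omega\setminus\Sigma)$.
\end{thm}

From now on $e_k,\tau_k,\sigma_k,\cT_k,f_k$ denote the quantities associated with $(\epsilon_k,d_k)$.

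\begin{lemma}\label{slice}
In the situation of Theorem \ref{LWthm}, suppose that $e_k\,dx\rightharpoonup\frac12|\nabla d|^2dx+\nu$. Then $\nu$ is $1$-rectifiable and $\tau_0(d)\in L^2$. There is $H\in L^2(\nu)$, orthogonal to the unit tangent $\bt$, such that
\begin{gather*}
\sigma_k\rightharpoonup\sigma(d)+(I-\bt\otimes\bt)\nu,\qquad \cT_k\rightharpoonup\cT_0(d)+\bt\otimes\bt\,\nu,\qquad f_k\rightharpoonup f_0(d)+H\nu
\end{gather*}
as Radon measures. In particular (\ref{firstvar}) holds. For $0\le\phi\in C_0(\Omega)$,
\begin{equation}\label{lsc}
\int\phi|\tau_0(d)|^2+\int\phi|H|^2d\nu\le\liminf_{k\to\infty}\int\phi|\tau_k|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The asserted limits are determined by $d$ and $\nu$, so we may pass to subsequences. We choose one that realizes the lower limit in (\ref{lsc}). By Theorem \ref{LWthm} and Lemma \ref{density}, $\nu=\theta\,\cH^1\llcorner\Sigma$ with $\theta$ locally bounded. We may assume that
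\begin{gather*}
\sigma_k\rightharpoonup\sigma(d)+A\nu,\qquad F_{\epsilon_k}(d_k)\rightharpoonup g\nu,\qquad f_k\rightharpoonup f,\qquad|\tau_k|^2\rightharpoonup\beta
\end{gather*}
as measures, and that $\tau_k\rightharpoonup\widetilde\tau$ in $L^2$. Here $A$ is symmetric, $A\ge0$, $g\ge0$ and $\frac12\tr A+g=1$. Moreover,
\begin{equation}\label{divlimit}
\nabla\cdot\big(\cT_0(d)+(I-A)\nu\big)=f .
\end{equation}
By Lemma \ref{density}, $|f|(B_r)\le Cr^{1/2}$ locally.

\smallskip
\noindent{\bf Claim 3.1}. $A=I-\bt\otimes\bt$ and $g=0$, $\nu$-a.e.

We use a blow-up argument in the manner of \cite{AS}. For $\nu$-a.e. $x_0$, the measure $\nu$ has the tangent $\theta(x_0)\cH^1\llcorner\R\bt$, the point $x_0$ is a Lebesgue point of $A$ with respect to $\nu$, and $r^{-1}\int_{B_r(x_0)}|\nabla d|^2\to0$. Test (\ref{divlimit}) with $Y((x-x_0)/r)$ and let $r\to0$. This gives
$$\int_{\R\bt}(I-A(x_0)):\nabla Y\,d\cH^1=0\qquad\text{for all }Y\in C_0^\infty(\R^3,\R^3).$$
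Taking $Y=\zeta(x)\langle n,x\rangle n'$ with $n\perp\bt$, we find $A(x_0)n=n$. Since $A\ge0$ and $\frac12\tr A+g=1$, the claim follows.

\smallskip
Next we pass to the limit in $d_k\times\tau_k=\nabla\cdot(d_k\times\nabla d_k)$. This shows that $\tau_0(d)$ is the component of $\widetilde\tau$ orthogonal to $d$. Hence $\beta\ge|\tau_0(d)|^2dx$. By the strong convergence away from $\Sigma$, we also have $f=f_0(d)$ on $\Omega\setminus\Sigma$.

For each constant vector $Y$ we have $2f_k\cdot Y\le|\tau_k|^2+\sigma_kY\cdot Y$. We pass to the limit and restrict to the Lebesgue null set $\Sigma$:
$$2Y\cdot(f\llcorner\Sigma)\le\beta\llcorner\Sigma+|Y^\perp|^2\nu .$$
As $Y$ is arbitrary, $f\llcorner\Sigma$ has no part that is singular with respect to $\nu$. Its density $H$ satisfies $2Y\cdot H-|Y^\perp|^2\le d\beta/d\nu$ for all $Y$, $\nu$-a.e. Thus $H\perp\bt$ and $|H|^2\nu\le\beta\llcorner\Sigma$. This proves (\ref{lsc}).
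\end{proof}

\section{Suitable solutions for shear-thickening fluids}

In this section $p>2$, and we construct suitable solutions of (\ref{GL}). We first record how the nonlinear stress is identified in a limit.

\begin{lemma}\label{stress}
Let $u_k$ be divergence free and bounded in $L^\infty_tL^2_x\cap L^p_tW^{1,p}_x(Q_T)$, with $u_k\to u$ in $L^2_\loc$. Suppose that
$$\partial_tu_k-\nabla\cdot S(Du_k)+\nabla P_k=\nabla\cdot G_k,$$
where $G_k\to G$ in $L^s_\loc$ for some $s>1$. Then, along a subsequence, $Du_k\to Du$ a.e. and $S(Du_k)\rightharpoonup S(Du)$ in $L^{p'}$.
\end{lemma}

\begin{proof}
We use the solenoidal Lipschitz truncation of Breit-Diening-Schwarzacher \cite[Section 2]{BDS}, in the following form. Let $1<s<p'$. On a cylinder, let $w_k$ be divergence free and bounded in $L^\infty_tL^s_x$, with $w_k\rightharpoonup0$ in $L^p_tW^{1,p}_x$ and $w_k\to0$ in $L^s$. Suppose that $\partial_tw_k=\nabla\cdot(G^1_k+G^2_k)$ against solenoidal test fields, where $G_k^1\rightharpoonup0$ in $L^{p'}$ and $G^2_k\to0$ in $L^s$. Let $\zeta$ be a cut-off function of a smaller concentric cylinder. Then, for all large $j$, there are sets $O_{k,j}$ such that for every $K\in L^{p'}$
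$$\limsup_{k}|O_{k,j}|\le C2^{-j},\qquad \limsup_k\Big|\iint_{O_{k,j}^c}\zeta\,(G_k^1+K):\nabla w_k\Big|\le C2^{-j/p}.$$

Let $\overline S$ be a weak limit of $S(Du_k)$. We apply this statement with $w_k=u_k-u$, $G^1_k=S(Du_k)-\overline S$, $G_k^2=G_k-G$ and $K=\overline S-S(Du)$. The functions $\Theta_k=(S(Du_k)-S(Du)):Dw_k$ are nonnegative and bounded in $L^1$. Splitting the integral according to $O_{k,j}$ gives
$$\limsup_k\iint\zeta\,\Theta_k^{1/2}\le C2^{-j/(2p)}\qquad\text{for all large }j.$$
So $\Theta_k\to0$ a.e. along a subsequence, and strict monotonicity gives $Du_k\to Du$ a.e.
\end{proof}

\begin{lemma}\label{approx}
Let $\Omega=\mathbb T^3$ and let $(u_0,d_0)$ be as in Theorem \ref{existence}. For each $\epsilon>0$ there is a global suitable solution of (\ref{GL}) with this initial value such that, for a.e. $t$,
\begin{equation}\label{GLenergy}
\int_\Omega\big(\tfrac12|u|^2+e_\epsilon(d)\big)(t)+\int_0^t\!\!\int_\Omega\big(S(Du):Du+|\tau_\epsilon(d)|^2\big)\le\frac12\int_\Omega\big(|u_0|^2+|\nabla d_0|^2\big).
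\end{equation}
For each $T<\infty$, these solutions satisfy (\ref{bound}) uniformly in $\epsilon$.
\end{lemma}

\begin{proof}
We work on $Q_T$; a diagonal argument then gives a global solution. First replace $S$ by $S_\eta(A)=S(A)+\eta|A|^{m-2}A$, where $0<\eta\le1$. As in \cite{LL}, we use a Galerkin scheme for $u$ and solve the equation for $d$ exactly. Then $|d|\le1$ by the maximum principle \cite[Lemma 2.1]{LW}.

The energy identity and Korn's inequality bound $u$ in $L^\infty_tL^2_x\cap L^m_tW^{1,m}_x\subset L^5$, and $d$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$. Since $\|\nabla d\|_4^2\le C\|d\|_\infty\|\Delta d\|_2$, they also bound $\nabla d$ in $L^4$ and $\partial_td$ in $L^2$. By the Aubin-Lions lemma, $u\otimes u$ and $\cT_\epsilon(d)$ converge strongly in $L^{3/2}\subset L^{m'}$ along the scheme. Minty's monotonicity argument then yields a solution. Its regularity allows us to test the two equations with $\phi u$ and $\phi\,\partial_td$. Hence (\ref{LEI}) and (\ref{GLenergy}) hold, with $S_\eta$ in place of $S$.

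The pressure of mean zero is
$$P=\Delta^{-1}\nabla\cdot\nabla\cdot\big(S_\eta(Du)-u\otimes u\big)+\Delta^{-1}\nabla\cdot f_\epsilon(d).$$
Uniformly in $\eta$ and $\epsilon$, the fields $S_\eta(Du)$ and $u\otimes u$ are bounded in $L^{m'}$, and $f_\epsilon(d)$ is bounded in $L^2_tL^1_x$. So $P$ is bounded in $\mathcal P$.

Now let $\eta\to0$ with $\epsilon$ fixed. The velocities are bounded in $L^{5p/3}$, so a subsequence converges in $L^m$ and in $L^2_tL^4_x$. The gradients $\nabla d$ are bounded in $L^4$ and converge in $L^2$, so $\cT_\epsilon(d)$ and $\sigma(d)$ converge in $L^{3/2}$. Also $\eta|Du|^{m-1}\to0$ in $L^{m'}$. Lemma \ref{stress} identifies the viscous stress. The right side of (\ref{LEI}) converges, and the left sides of (\ref{LEI}) and (\ref{GLenergy}) are lower semicontinuous.
\end{proof}

\section{Linear theory near a harmonic bubble}

In this section we invert the Jacobi operator of a small bubble in the presence of a drift. Throughout Sections 5 and 6, $B$ is the unit disc in $\R^2$, norms are taken over $B$, and $a>0$ is fixed. For small $\delta>0$ set
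$$L=\log\frac1\delta,\qquad r=|x|,\qquad r_\delta=(r^2+\delta^2)^{1/2}.$$
We write $A\lessapprox A'$ if $A\le C_\beta\delta^{-\beta}A'$ for every $\beta>0$. We fix a radial function $\chi\in C_0^\infty(B,[0,1])$ that equals $1$ on $B_{1/2}$.

The bubble of width $\delta$ is the conformal harmonic map
$$W=r_\delta^{-2}\big(2\delta x_1,\,2\delta x_2,\,r^2-\delta^2\big).$$
Put $\omega=|\nabla W|^2=8\delta^2r_\delta^{-4}$. Then $\nabla W\odot\nabla W=\frac\omega2I$ and $\int_{\R^2}\omega=8\pi$. A field $\xi:B\to\R^3$ is \emph{tangent} if $\langle\xi,W\rangle=0$, and $\xi^\top$ denotes the tangent part of a general field. A vector field is \emph{symmetric} if its second component is odd in $x_2$ and its other components are even in $x_2$.

Under the conformal map $W$, the form
$$\cQ(\xi)=\int_{\R^2}|\nabla\xi|^2-\omega|\xi|^2$$
on tangent fields becomes the second variation of the identity map of $\Sp^2$. It is nonnegative and has discrete spectrum, and its kernel consists of the six-dimensional space of conformal vector fields \cite{smith}. The symmetric elements of the kernel are spanned by
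$$Z_0=\delta\,\partial_1W=\be_1^\top-\be_2\times W,\qquad Z_1=x\cdot\nabla W=\be_3^\top,\qquad Z_2=\be_1^\top+\be_2\times W .$$
These three fields are orthogonal in $L^2(\R^2,\omega\,dx)$. For $j=0,1$ we have $|Z_j|\le2\delta/r_\delta$ and $|\nabla Z_j|\le C\delta/r_\delta^2$. The numbers $\gamma_j=\int\chi\omega|Z_j|^2$ have positive limits as $\delta\to0$.

Let $\mathbf X$ be the space of symmetric tangent fields $\xi\in H^1_0(B,\R^3)$ with $\int\omega\langle\xi,Z_j\rangle=0$ for $j=0,1$.

\begin{lemma}\label{coercive}
For small $\delta$ and all $\xi\in\mathbf X$,
$$\|\nabla\xi\|_2^2+\int\omega|\xi|^2\le CL\,\cQ(\xi),\qquad \|\nabla\xi\|_{3/2}^2\le C\cQ(\xi).$$
\end{lemma}

\begin{proof}
Extend $\xi$ by zero and write $\xi=\xi'+cZ_2$, where $\xi'$ is orthogonal to the kernel. The spectral gap gives $\int_{\R^2}|\nabla\xi'|^2+\omega|\xi'|^2\le C\cQ(\xi)$. So the mean of $\xi'$ over $B_\delta$ is at most $C\cQ(\xi)^{1/2}$ in size, and its mean over $\partial B$ is at most $C(L\cQ(\xi))^{1/2}$. On $\partial B$ we have $\xi'=-cZ_2=-c(2\be_1+O(\delta))$. Hence $c^2\le CL\cQ(\xi)$. Both estimates follow, because $\|\nabla Z_2\|_2\le C$ and $\|\nabla Z_2\|_{3/2}\le C\delta^{1/3}$.
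\end{proof}

We now consider a symmetric drift $v:B\to\R^2$ such that
\begin{equation}\label{drift}
\|v-a\be_1\|_q\le C_qL^{-1/4}\qquad\text{for all }q<\infty .
\end{equation}
By H\"older's inequality, a factor $v$ can be dropped from any $L^s$ norm of a power of $r_\delta$, at the price of replacing $\le$ by $\lessapprox$. For tangent fields put
\begin{gather*}
\cL\xi=-(\Delta\xi)^\top-\omega\xi+(v\cdot\nabla\xi)^\top,\\
\|\xi\|_*=\|\nabla\xi\|_2+\delta\|\nabla^2\xi\|_2,\qquad N(G)=\|G\|_1+\delta\|G\|_2 .
\end{gather*}
Interpolation gives, for $\xi\in H^2\cap H_0^1$ and $G\in L^2$,
\begin{equation}\label{interp}
\|\xi\|_\infty\lessapprox\|\xi\|_*,\qquad\|\nabla\xi\|_4\le C\delta^{-1/2}\|\xi\|_*,\qquad\|G\|_{H^{-1}}\lessapprox N(G).
\end{equation}

\begin{lemma}\label{linear}
Let $\delta$ be small and let $G\in L^2$ be symmetric and tangent. There are unique $\xi\in\mathbf X\cap H^2$ and $c_0,c_1\in\R$ such that
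\begin{equation}\label{lineq}
\cL\xi=G+c_0\omega Z_0+c_1\omega Z_1 .
\end{equation}
They satisfy
$$\|\xi\|_*\lessapprox N(G),\qquad\Big|\gamma_jc_j+\int\chi\langle G,Z_j\rangle\Big|\lessapprox\delta N(G)\quad(j=0,1).$$
\end{lemma}

\begin{proof}
The constant drift $a\be_1$ contributes nothing to $\int\langle v\cdot\nabla\xi,\xi\rangle$. By Lemma \ref{coercive} and the embedding $W_0^{1,3/2}\subset L^6$,
$$\Big|\int\langle v\cdot\nabla\xi,\xi\rangle\Big|\le\|v-a\be_1\|_6\|\nabla\xi\|_{3/2}\|\xi\|_6\le\tfrac12\cQ(\xi)\qquad(\xi\in\mathbf X).$$
The Lax-Milgram theorem on $\mathbf X$ gives a unique weak solution of (\ref{lineq}), the $c_j$ being Lagrange multipliers. By symmetry the equation holds against all tangent test fields. Lemma \ref{coercive} and (\ref{interp}) give
$$\|\nabla\xi\|_2+\|\omega^{1/2}\xi\|_2\lessapprox N(G).$$

Test (\ref{lineq}) with $\chi Z_j$. We have $\int\chi\omega\langle Z_0,Z_1\rangle=0$, since the integrand is odd in $x_1$. Since $Z_j$ is a Jacobi field, $(\Delta(\chi Z_j))^\top+\omega\chi Z_j=O(\delta)$. Also $\||v||Z_j|\|_2\lessapprox\delta$. This gives the estimate for $c_j$, and in particular $|c_j|\lessapprox N(G)$.

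Finally, $\langle\Delta\xi,W\rangle=-2\nabla\xi:\nabla W$. Hence
$$|\Delta\xi|\le|G|+C(|c_0|+|c_1|)\omega+\omega|\xi|+(2|\nabla W|+|v|)|\nabla\xi| .$$
Elliptic regularity gives first $\xi\in W^{2,3/2}$ and then $\xi\in H^2$. We take $L^2$ norms and multiply by $\delta$, using $\delta|\nabla W|\le C$ and $\delta\|\omega\|_2\le C$. The term $\delta\|v\|_4\|\nabla\xi\|_4\le C\delta^{1/2}\|\xi\|_*$ is absorbed, and $\|\xi\|_*\lessapprox N(G)$ follows.
\end{proof}

The next field will be used to cancel $c_1$. It is important that it solves the equation with the exact drift $v$.

\begin{lemma}\label{outer}
For small $\delta$ there is a symmetric field $\psi=(\psi_1,\psi_2,0)\in W^{2,4}(B)$, depending continuously on $v\in L^4$, such that
\begin{gather*}
|\psi^\top|\le Cr,\qquad|\nabla\psi^\top|\le C,\qquad N(\cL\psi^\top)\lessapprox\delta,\\
\int\chi\langle\cL\psi^\top,Z_1\rangle=(8\pi+o(1))\delta .
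\end{gather*}
\end{lemma}

\begin{proof}
The field $\psi^0=(a^{-1}(e^{ax_1}-1),x_2,0)$ solves $\Delta\psi^0=a\,\partial_1\psi^0$. The operator $\Delta-a\partial_1$ is an isomorphism from $W^{2,4}\cap H_0^1$ onto $L^4$, and $W^{2,4}\subset C^{1,1/2}$. By (\ref{drift}), the equation $\Delta\psi=v\cdot\nabla\psi$ therefore has a unique solution with the boundary values of $\psi^0$, and it is $o(1)$-close to $\psi^0$ in $W^{2,4}$. We subtract its value at $0$ and call the result $\psi$. Then
\begin{equation}\label{taylor}
\psi(0)=0,\qquad|\nabla\psi-\nabla(x_1,x_2,0)|\le o(1)+Cr^{1/2}.
\end{equation}

Put $g=\langle\psi,W\rangle$, so that $\psi^\top=\psi-gW$, $|g|\le C\delta$ and $|\nabla g|\le C\delta/r_\delta$. The first two bounds follow. The equation for $\psi$ gives
$$\cL\psi^\top=2\nabla g\cdot\nabla W-\omega\psi^\top-g\,v\cdot\nabla W=O\big(\delta^2r_\delta^{-3}+|v|\delta^2r_\delta^{-2}\big),$$
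and hence the third bound.

In the pairing with $\chi Z_1$, the term containing $v$ is $\lessapprox\delta^2$. By (\ref{taylor}), replacing $\psi$ by $(x_1,x_2,0)$ in the other two terms causes an error $o(\delta)$. For this linear field $g=2\delta r^2/r_\delta^2$, and
$$\langle2\nabla g\cdot\nabla W-\omega\psi^\top,Z_1\rangle=\omega\big(r\,\partial_rg+gW_3\big)=2\delta\,\omega\,r^2/r_\delta^2 .$$
The integral of the last function over $\R^2$ is $8\pi\delta$.
\end{proof}

\section{Steady Newtonian flow past a circular bubble line}

In this section $S(A)=2A$, and we construct axisymmetric steady solutions of (\ref{GL}). For $|\kappa|\le\frac12$ put $h=1+\kappa x_1$. On $B\times(-1,1)$ we use the coordinates
\begin{equation}\label{coords}
X_\kappa(x_1,x_2,y)=\big((\kappa^{-1}+x_1)\cos\kappa y-\kappa^{-1},\ x_2,\ (\kappa^{-1}+x_1)\sin\kappa y\big).
\end{equation}
They depend smoothly on $\kappa$, and $X_0$ is the identity. The Euclidean metric is $dx_1^2+dx_2^2+h^2dy^2$, and the curve $\{x=0\}$ is an arc of curvature $|\kappa|$.

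We look for a director independent of $y$ and a velocity $u_1(x)\partial_1X_\kappa+u_2(x)\partial_2X_\kappa$. For a steady solution $\tau_\epsilon(d)=u\cdot\nabla d$, so the elastic force is $-\sigma(d)u$. The field $U=a\be_1/h$ is a potential flow and solves the steady Navier-Stokes equations. Let $\mathbf V$ be the space of symmetric divergence free fields in $H_0^1(B,\R^2)$, and write
$$u=U+z,\qquad z=w/h,\qquad w\in\mathbf V .$$
For symmetric data the fluid equations become
\begin{equation}\label{fluid}
\mathcal A(z,\varphi)+\int h\,\sigma(d)(U+z)\cdot\varphi=-\int h\,(z\cdot\nabla z)\cdot\varphi\qquad\text{for all }\varphi\in h^{-1}\mathbf V,
\end{equation}
where
$$\mathcal A(z,\varphi)=\int h\big[\nabla z:\nabla\varphi+\kappa^2h^{-2}z_1\varphi_1+(U\cdot\nabla z+z\cdot\nabla U)\cdot\varphi\big].$$

Write $d=\rho n$ with $|n|=1$ and $\rho=1-\eta$. Put
$$v_0=u-\frac\kappa h\be_1,\qquad v=v_0-\frac{2\nabla\rho}\rho .$$
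The director equation is then equivalent to the pair
\begin{gather}
\Delta n+|\nabla n|^2n=v\cdot\nabla n,\label{neq}\\
-\Delta\eta+\epsilon^{-2}\rho(1+\rho)\eta=|\nabla n|^2\rho-v_0\cdot\nabla\eta .\label{etaeq}
\end{gather}
When $\epsilon=0$, equation (\ref{etaeq}) is replaced by $\eta=0$.

\begin{thm}\label{steady}
For small $\delta$ there is $\epsilon_0(\delta)\in(0,\delta]$ with the following property. For $0\le\epsilon\le\epsilon_0(\delta)$ there are $\kappa$ and a symmetric solution $(u,d)$ of (\ref{fluid})--(\ref{etaeq}), smooth in $B$, with $|d|\le1$ and
\begin{gather}
\|z\|_{H^1}+\|u\cdot\nabla d\|_2\le CL^{-1/2},\label{est1}\\
\|d-W\|_{W^{1,4}}+\int F_\epsilon(d)\le C\delta^{0.4}.\label{est2}
\end{gather}
Moreover, $\kappa L\to a$ as $\delta\to0$, uniformly in $\epsilon$.
\end{thm}

\begin{proof}
We seek $n$ in the form
$$n=\lambda W+\Xi,\qquad\Xi=\xi+b\psi^\top,\qquad\lambda=(1-|\Xi|^2)^{1/2},$$
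where $\xi\in\mathbf X$, $b\in\R$, and $\psi$ is the field of Lemma \ref{outer} for the drift $v$. The difference of the two sides of (\ref{neq}) is orthogonal to $n$, and $\langle n,W\rangle>0$. So this difference vanishes if its tangent part does. Hence (\ref{neq}) is equivalent to $\cL\xi=G$, where
\begin{gather*}
G=-v\cdot\nabla W-b\,\cL\psi^\top+\mathcal R,\\
\mathcal R=2\nabla\lambda\cdot\nabla W+(|\nabla n|^2-\omega)\Xi+(1-\lambda)\,v\cdot\nabla W .
\end{gather*}

Let $\mathcal K$ be the convex set of all $(w,\xi,\eta,\kappa,b)$ such that $w\in\mathbf V$, $\xi\in\mathbf X\cap H^2$, $\eta\in C^1(\overline B)$ is even in $x_2$, and
\begin{gather*}
\|\nabla w\|_2^2+\int\omega|a\be_1+w|^2\le L^{-2/3},\qquad\|\xi\|_*\le\delta^{0.9},\\
\|\eta\|_{C^1}\le\delta,\qquad|\kappa|\le L^{-1/4},\qquad|b|\le\delta^{0.7}.
\end{gather*}
Each element of $\mathcal K$ determines, in this order, $u$, $v$, $\psi$, $n$, $d$ and $G$. The drift $v$ satisfies (\ref{drift}). By (\ref{interp}) and Lemma \ref{outer},
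\begin{equation}\label{Xi}
|\Xi|\lessapprox\delta^{0.9}+\delta^{0.7}r,\qquad|\nabla\Xi|\le|\nabla\xi|+C\delta^{0.7},\qquad\|d-W\|_{W^{1,4}}\le C\delta^{0.4}.
\end{equation}

We define a map $(w,\xi,\eta,\kappa,b)\mapsto(\widetilde w,\widetilde\xi,\widetilde\eta,\widetilde\kappa,\widetilde b)$ on $\mathcal K$ as follows.
\begin{itemize}
\item The field $\widetilde z=\widetilde w/h$ solves (\ref{fluid}) with $\widetilde z$ in place of $z$ on the left side.
\item The triple $(\widetilde\xi,c_0,c_1)$ is the solution of (\ref{lineq}).
\item The function $\widetilde\eta\in H_0^1$ solves (\ref{etaeq}) with $\widetilde\eta$ in place of $\eta$ on the left side and $\rho$ unchanged. If $\epsilon=0$, then $\widetilde\eta=0$.
\item The parameters are $\widetilde\kappa=\kappa+\dfrac{\gamma_0c_0}{4\pi\delta}$ and $\widetilde b=b-\dfrac{\gamma_1c_1}{8\pi\delta}$.
\end{itemize}
The next four claims show that this map sends $\mathcal K$ into itself.

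\smallskip
\noindent{\bf Claim 6.1}. The field $\widetilde w$ is well defined. With $\widetilde u=U+\widetilde z$,
$$\|\nabla\widetilde w\|_2^2+\|\widetilde u\cdot\nabla d\|_2^2+\int\omega|a\be_1+\widetilde w|^2\le C/L .$$

Since $\nabla\cdot(hU)=0$ and $|\nabla U|\le C|\kappa|$, the form $\mathcal A$ is coercive. Also $\sigma(d)\ge0$. So the Lax-Milgram theorem gives a unique $\widetilde w$.

Choose a radial function $\zeta$ with $\zeta=1$ on $B_{\sqrt\delta}$, $\zeta=0$ outside $B_{1/2}$, and $r|\zeta'|+r^2|\zeta''|\le C/L$. With $\nabla^\perp=(\partial_2,-\partial_1)$, put
$$w^*=-a\nabla^\perp(x_2\zeta)\in\mathbf V,\qquad z^*=w^*/h .$$
Then $|w^*|\le C$, $\|\nabla w^*\|_2^2\le C/L$ and $U+z^*=0$ on $B_{\sqrt\delta}$. In particular $(w^*,0,0,0,0)\in\mathcal K$. By (\ref{Xi}), $\|(U+z^*)\cdot\nabla d\|_2\le C\delta^{0.4}$. Testing with $\varphi=\widetilde z-z^*$, we obtain
$$\|\nabla\varphi\|_2^2+\|\varphi\cdot\nabla d\|_2^2\le C\big(L^{-1}+\delta^{0.8}+\|z\|_{H^1}^4\big)\le C/L .$$
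This bounds the first two terms. For the third we use $a\be_1+\widetilde w=h\widetilde u$ and
$$\tfrac12\int\omega|\widetilde u|^2=\|\widetilde u\cdot\nabla W\|_2^2\le2\|\widetilde u\cdot\nabla d\|_2^2+2\|\widetilde u\|_4^2\|\nabla d-\nabla W\|_4^2 .$$

\smallskip
\noindent{\bf Claim 6.2}. $\|\mathcal R\|_1\lessapprox\delta^{1.8}$ and $\|\widetilde\xi\|_*\lessapprox N(G)\lessapprox\delta$.

We have
$$|\mathcal R|\le C\big(|\Xi||\nabla W||\nabla\Xi|+|\Xi||\nabla\Xi|^2+|\Xi|^3\omega+|\Xi|^2|v||\nabla W|\big).$$
By (\ref{Xi}), the function $|\Xi||\nabla W|$ is $\lessapprox\delta^{0.9}$ in $L^2$ and $\lessapprox\delta^{1.7}$ in $L^1$. So the first term is $\lessapprox\delta^{1.8}+\delta^{2.4}$ in $L^1$. For the other three we use
$$\|\Xi\|_\infty+\|\nabla\Xi\|_2\lessapprox\delta^{0.7},\qquad\||v||\nabla W|\|_1\lessapprox\delta .$$
They are $\lessapprox\delta^{2.1}$ in $L^1$. Using also $|\nabla W|\le C/\delta$ and $\|\nabla\Xi\|_4\le C\delta^{0.4}$, we get $\|\mathcal R\|_2\lessapprox\delta^{0.4}$. Finally $N(v\cdot\nabla W)\lessapprox\delta$. The claim now follows from Lemmas \ref{linear} and \ref{outer}.

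\smallskip
\noindent{\bf Claim 6.3}. Let $\overline u=\frac1{8\pi}\int\chi\omega u_1$. Then
\begin{equation}\label{params}
\widetilde\kappa=\overline u+O(\delta^{0.6}),\qquad|\widetilde b|\le o(1)|b|+\delta^{0.75}.
\end{equation}

The conformality of $W$ gives $\langle v\cdot\nabla W,Z_0\rangle=\frac\delta2\omega v_1$ and $\langle v\cdot\nabla W,Z_1\rangle=\frac12\omega\,v\cdot x$. By Lemmas \ref{linear} and \ref{outer} and Claim 6.2,
\begin{align*}
\gamma_0c_0&=\frac\delta2\int\chi\omega v_1+O(\delta^{1.6}),\\
\gamma_1c_1&=\frac12\int\chi\omega\,v\cdot x+(8\pi+o(1))\delta b+O(\delta^{1.78}).
\end{align*}
Since $\frac1{8\pi}\int\chi\omega v_1=\overline u-\kappa+O(\delta)$, the first formula in (\ref{params}) follows.

For the second, write
$$v=(hu-\kappa\be_1)+O\big(r|u|+r+\delta\big).$$
The field $hu-\kappa\be_1$ is divergence free, and $\chi\omega x$ is the gradient of a compactly supported radial function. Their product therefore has integral zero, and
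$$\Big|\int\chi\omega\,v\cdot x\Big|\le C\int\omega r\big(r|u|+r+\delta\big)\lessapprox\delta^2 .$$
This proves (\ref{params}). The definition of $\mathcal K$ gives $|\overline u|\le CL^{-1/3}$. Hence $|\widetilde\kappa|\le L^{-1/4}$ and $|\widetilde b|\le\delta^{0.7}$.

\smallskip
\noindent{\bf Claim 6.4}. If $0<\epsilon\le\epsilon_0(\delta)$, then $\|\widetilde\eta\|_{C^1}+\epsilon^{-2}\|\widetilde\eta\|_2^2\le\delta$.

On $\mathcal K$, the right side of (\ref{etaeq}) is bounded in $L^3$ by a constant $C(\delta)$, and $1\le\rho(1+\rho)\le3$. Testing with $|\widetilde\eta|\widetilde\eta$ gives $\|\widetilde\eta\|_3\le C(\delta)\epsilon^2$. The equation then gives $\|\widetilde\eta\|_{W^{2,3}}\le C(\delta)$. The claim follows by interpolation, if $\epsilon_0(\delta)$ is small.

\smallskip
Now fix $\delta$ and $\epsilon$. The set $\mathcal K$ is closed in $L^8\times W^{1,8}\times C^1\times\R^2$. Its image is bounded in $H^1\times H^2\times W^{2,3}\times\R^2$, so the image is precompact. Along a convergent sequence in $\mathcal K$, the drift $v$ converges in $L^8$, $\psi$ in $W^{2,4}$, $G$ and $\sigma(d)$ in $L^2$, and $hz\cdot\nabla z=\nabla\cdot(hz\otimes z)$ in $H^{-1}$. The linear problems have unique solutions, so the map is continuous. Schauder's theorem provides a fixed point.

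At the fixed point $c_0=c_1=0$, so (\ref{fluid})--(\ref{etaeq}) hold. Since $d\in H^2$ and $u\in H^1$ in dimension two, the usual bootstrap shows that the solution is smooth in $B$. The maximum principle for (\ref{etaeq}) gives $\eta\ge0$, that is, $|d|\le1$. The estimates (\ref{est1}) and (\ref{est2}) follow from (\ref{Xi}) and Claims 6.1 and 6.4. It remains to compute $\kappa$.

\smallskip
\noindent{\bf Claim 6.5}. $L\overline u\to a$. By (\ref{params}), it follows that $\kappa L\to a$.

We test (\ref{fluid}) with $\varphi=Y/h$, where $Y=-\nabla^\perp(x_2\chi\log r_\delta)\in\mathbf V$. This field satisfies
$$|Y-L\chi\be_1|\le C\big(1+\log(r_\delta/\delta)\big),\qquad|\nabla Y|\le C/r_\delta,\qquad\|Y\|_4\le C .$$
Since $\|w\|_{H^1}\to0$, the convective terms and the errors caused by $h\ne1$ are $o(1)$. Hence
\begin{equation}\label{balance}
\int\nabla w:\nabla Y+\int\langle u\cdot\nabla d,Y\cdot\nabla d\rangle=o(1).
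\end{equation}
By (\ref{est2}) we may replace $d$ by $W$ in the second integral. Since $\int\omega|u|^2\to0$, this integral is
$$\tfrac12\int\omega\,u\cdot Y+o(1)=4\pi L\overline u+o(1).$$
For the first integral, a direct computation gives
$$-\Delta Y=\tfrac12\omega\,\be_1-2\nabla\partial_1\log r_\delta+\tfrac14\nabla^\perp(x_2\omega)+O(1)\qquad\text{in }B.$$
We have $w\in\mathbf V$, $\|x_2\omega\|_2\le C$ and $\int\omega|a\be_1+w|^2\to0$. So the first integral in (\ref{balance}) is $\frac12\int\omega w_1+o(1)=-4\pi a+o(1)$. This proves the claim and the theorem.
\end{proof}

\section{Brakke solutions and proofs of Theorems \ref{existence}, \ref{compactness} and \ref{newtonian}}

In this section we combine the preceding results. We begin with the compactness theorem.

\begin{proof}[Proof of Theorem \ref{compactness}]
We pass to subsequences without relabeling. By (\ref{bound}), $\partial_td_k$ and $f_k$ are bounded in $L^2_tL^1_x$. Locally, $u_k$ is bounded in $L^{5p/3}\cap L^2_tL^6_x$, and $\partial_tu_k$ is bounded in $L^1_tW^{-1,s}_x$ for some $s>1$. The Aubin-Lions lemma and interpolation give, on $K\times(0,T)$ for every compact $K\subset\Omega$,
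\begin{equation}\label{strong}
u_k\to u\ \text{ in }L^m\cap L^2_tL^4_x,\qquad d_k\to d\ \text{ in }L^2 .
\end{equation}
We may assume that $P_k\rightharpoonup P$ in $\mathcal P$, and that $(u_k,d_k)(t)\to(u,d)(t)$ in $L^2_\loc$ for a.e. $t$.

Clearly $|d|=1$. The weak limit of $\tau_k$ in $L^2$ is $\partial_td+u\cdot\nabla d$, which is orthogonal to $d$. Passing to the limit in $d_k\times\tau_k=\nabla\cdot(d_k\times\nabla d_k)$ identifies it with $\tau_0(d)$. This proves part (i) of Definition \ref{brakkedef}.

Put
$$M_k(t)=1+\|\tau_k(t)\|_{L^2(\Omega)},\qquad M(t)=\liminf_{k\to\infty}M_k(t).$$
The functions $M_k$ are bounded in $L^2(0,T)$, and $M\in L^2(0,T)$ by Fatou's lemma.

\smallskip
\noindent{\bf Claim 7.1}. For every compact $K\subset\Omega$ and small $r$,
\begin{equation}\label{flux}
\int_0^T\!\!\int_K|u_k-u_k^r|\,e_k\le C_Kr^{1-2/p}.
\end{equation}
Consequently the fluxes $J_k$ of $(u_k,P_k,d_k)$ are bounded in $L^1(K\times(0,T))$.

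By Lemmas \ref{density} and \ref{trace} and the bound on the energy, the inner integral is at most $C_Kr^{1-2/p}M_k^{1/p}\|\nabla u_k\|_p$. Since $\frac1{2p}+\frac1p<1$, H\"older's inequality in time gives (\ref{flux}). For fixed $r$ the fields $u_k^r$ are uniformly bounded on $K$. So $\sigma_ku_k$ is bounded in $L^1$. The other terms of $J_k$ are controlled by (\ref{bound}) and (\ref{strong}).

\smallskip
\noindent{\bf Claim 7.2}. There are measures $\nu_t\ge0$ such that (\ref{conv}) holds.

For $0\le\phi\in C_0^\infty(\Omega)$ put $y_k(t)=\int(\frac12|u_k|^2+e_k)\phi$. These functions are uniformly bounded. By (\ref{LEI}), $y_k'\le\int J_k\cdot\nabla\phi$ in the sense of distributions. By Claim 7.1, the $y_k$ are therefore bounded in $BV(0,T)$, and a subsequence converges a.e. We use a countable dense family of functions $\phi$ and the convergence of $u_k(t)$. It follows that $e_k(t)\,dx$ converges, for a.e. $t$, to a measure $\mu_t$. By lower semicontinuity, $\nu_t=\mu_t-\frac12|\nabla d(t)|^2dx$ is nonnegative.

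\smallskip
For a.e. $t$ we have $M(t)<\infty$, and Lemma \ref{slice} applies along every subsequence on which $M_k(t)$ is bounded. So $\nu_t$ is rectifiable and (\ref{firstvar}) holds. Along each such subsequence
$$\sigma_k(t)\rightharpoonup\sigma_t:=\sigma(d)+(I-\bt\otimes\bt)\nu_t,\qquad f_k(t)\rightharpoonup f_t:=f_0(d)+H\nu_t .$$
These limits do not depend on the subsequence. They are measurable in $t$, since we may use the indices $k$ with $M_k(t)\le M(t)+1$. Moreover,
\begin{equation}\label{limitbounds}
|f_t|(\Omega)\le CM(t),\qquad\int|H|^2d\nu_t\le M(t)^2,\qquad\mu_t(K\cap B_r)\le C_KM(t)\,r .
\end{equation}
This proves part (ii) of Definition \ref{brakkedef}.

\smallskip
\noindent{\bf Claim 7.3}. Let $a_k\ge0$ be bounded in $L^2(0,T)$. Suppose that, for a.e. $t$, $a_k(t)\to0$ along every subsequence on which $M_k(t)$ is bounded. Then $a_k\to0$ in $L^s(0,T)$ for all $s<2$.

Indeed, for each $\Lambda$ we have $a_k\mathbf 1_{\{M_k\le\Lambda\}}\to0$ a.e., while $|\{M_k>\Lambda\}|\le C\Lambda^{-2}$. So $a_k\to0$ in measure, and the claim follows from the bound in $L^2$.

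\smallskip
Let $\zeta$ be a cut-off function supported in a small ball, and let $\Delta^{-1}$ be the Newtonian potential. For $1<s<\frac32$, the operator $\nabla\Delta^{-1}$ is compact from measures supported in this ball to $L^s_\loc$. By Claim 7.3,
$$\nabla\Delta^{-1}(\zeta f_k)\to\nabla\Delta^{-1}(\zeta f_t)\qquad\text{in }L^s_\loc(\R^3\times[0,T]).$$
Where $\zeta=1$, we can therefore apply Lemma \ref{stress} with $G_k=\nabla\Delta^{-1}(\zeta f_k)-u_k\otimes u_k$. Thus $Du_k\to Du$ a.e. and $S(Du_k)\rightharpoonup S(Du)$. Passing to the limit in the momentum equation gives part (iii) of Definition \ref{brakkedef}.

It remains to pass to the limit in (\ref{LEI}). Fix $0\le\phi\in C_0^\infty(Q_T)$. By (\ref{strong}), Claims 7.2 and 7.3 and the weak convergence of $P_k$ and $S(Du_k)$, every term on the right side converges, except possibly the one containing $\sigma_ku_k$. For this term we use the trace estimate.

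For fixed $r$, we have $u_k^r\to u^r$ in $L^2(0,T;C(K))$. Hence, by Claim 7.3,
$$\iint\sigma_ku_k^r\cdot\nabla\phi\to\int_0^T\!\!\int(u^r\otimes\nabla\phi):d\sigma_t\,dt .$$
By (\ref{limitbounds}) and Lemma \ref{trace}, the estimate (\ref{flux}) also holds for $u$ and $\mu_t$. In particular, $u$ is locally integrable with respect to $d\mu_tdt$. Letting $r\to0$, we conclude that
$$\iint\sigma_ku_k\cdot\nabla\phi\to\iint\sigma(d)u\cdot\nabla\phi+\iint u^\perp\cdot\nabla\phi\,d\nu_tdt .$$
So the right side of (\ref{LEI}) converges to that of (\ref{BI}).

On the left side, the viscous term is handled by Fatou's lemma. For the tension, let $\beta>0$. For a.e. $t$, choose a subsequence along which $\int\phi|\tau_k|^2+\beta M_k^2$ tends to its lower limit. This limit is finite for a.e. $t$, so $M_k(t)$ is bounded along the subsequence. By (\ref{lsc}) and Fatou's lemma in time,
$$\iint\phi|\tau_0(d)|^2+\iint\phi|H|^2d\nu_tdt\le\liminf_{k\to\infty}\iint\phi|\tau_k|^2+C\beta .$$
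Letting $\beta\to0$ proves (\ref{BI}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
We apply Theorem \ref{compactness} to the solutions of Lemma \ref{approx} for $T=1,2,\dots$, and take a diagonal sequence. The energy at a.e. time converges by (\ref{conv}). The dissipation is lower semicontinuous by the last step of the preceding proof, with $\phi=\mathbf 1_{(0,t)}$. So (\ref{GLenergy}) yields (\ref{GEI}).

The uniform bounds on the time derivatives show that $(u,d)$ is weakly continuous in time, with initial value $(u_0,d_0)$. Weak lower semicontinuity and (\ref{GEI}) then force the convergence of the norms as $t\to0$ outside a null set. They also force $\nu_t(\Omega)\to0$. The strong convergence to the initial value follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newtonian}]
The system is invariant under the scaling that sends $(u,P,d,\epsilon)$ to $(su(sx),s^2P(sx),d(sx),\epsilon/s)$. This scaling preserves (\ref{law}), and $a$ is arbitrary. So we may assume that $R=\frac12$. For small $\kappa$, the image of (\ref{coords}) contains $\overline{B_{1/2}}$. Theorem \ref{steady} therefore gives a smooth steady solution of (\ref{GL}) on $\overline\Omega$.

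As $\delta\to0$ we have $\kappa\to0$, and $X_\kappa$ tends smoothly to the identity. Also $\frac12|\nabla W|^2dx$ tends to $4\pi$ times the Dirac mass at the origin of $\R^2$. Since $\tau_\epsilon(d)=u\cdot\nabla d$, the statements (i)--(iii) follow from Theorem \ref{steady}, except for the one about $P$.

For the pressure, note that $\|\sigma(d)u\|_{L^1(B)}\le\|\nabla d\|_2\|u\cdot\nabla d\|_2\to0$. In dimension two, $L^1\subset W^{-1,3/2}$. So (\ref{fluid}) and (\ref{est1}) give $\nabla(P+\frac12|U|^2)\to0$ in $W^{-1,3/2}(B)$. After normalizing the mean of $P$, we obtain $P\to0$ in $L^{3/2}$.

Take $\delta_k\to0$ and $0<\epsilon_k\le\epsilon_0(\delta_k)$. The corresponding solutions are smooth, hence suitable, and they satisfy (\ref{bound}) with $p=2$. Their limit is
$$u=a\be_1,\qquad P=0,\qquad d=\be_3,\qquad\nu_t=4\pi\,\cH^1\llcorner\ell .$$
Suppose that it were a Brakke solution. Then (\ref{firstvar}) would give $H=0$, and $P$ would be constant in space. The inequality (\ref{BI}) would reduce to
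$$0\le4\pi a\int_0^T\!\!\int_\ell\partial_1\phi\,d\cH^1dt\qquad\text{for all }0\le\phi\in C_0^\infty(Q_T).$$
This is false for $\phi=e^{-x_1}\phi_0$, where $\phi_0\ge0$ is even in $x_1$ and does not vanish identically on $\ell\times(0,T)$. The proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio, H. M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 27--49.

\bibitem{batchelor} G. K. Batchelor, \emph{Slender-body theory for particles of arbitrary cross-section in Stokes flow}. J. Fluid Mech. 44 (1970), 419--440.

\bibitem{brakke} K. A. Brakke, \emph{The motion of a surface by its mean curvature}. Princeton University Press, 1978.

\bibitem{BDS} D. Breit, L. Diening, S. Schwarzacher, \emph{Solenoidal Lipschitz truncation for parabolic PDEs}. Math. Models Methods Appl. Sci. 23 (2013), 2671--2700; arXiv:1209.6522.

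\bibitem{DPPW} J. D\'avila, M. del Pino, C. Pesce, J. Wei, \emph{Blow-up for the 3-dimensional axially symmetric harmonic map flow into $S^2$}. Discrete Contin. Dyn. Syst. 39 (2019), 6913--6943.

\bibitem{DPW} J. D\'avila, M. del Pino, J. Wei, \emph{Singularity formation for the two-dimensional harmonic map flow into $S^2$}. Invent. Math. 219 (2020), 345--466.

\bibitem{DHW} H. Du, T. Huang, C. Wang, \emph{Weak compactness of simplified nematic liquid flows in 2D}. arXiv:2006.04210.

\bibitem{ericksen} J. L. Ericksen, \emph{Hydrostatic theory of liquid crystals}. Arch. Ration. Mech. Anal. 9 (1962), 371--378.

\bibitem{kortum} J. Kortum, \emph{Concentration-cancellation in the Ericksen-Leslie model}. Calc. Var. Partial Differential Equations 59 (2020); arXiv:1912.10429.

\bibitem{KW} J. Kortum, C. Wang, \emph{Existence and compactness of global weak solutions of three-dimensional axisymmetric Ericksen-Leslie system}. arXiv:2403.18559.

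\bibitem{lady} O. A. Ladyzhenskaya, \emph{The mathematical theory of viscous incompressible flow}. 2nd ed., Gordon and Breach, 1969.

\bibitem{LLWWZ} C.-C. Lai, F. Lin, C. Wang, J. Wei, Y. Zhou, \emph{Finite time blowup for the nematic liquid crystal flow in dimension two}. Comm. Pure Appl. Math. 75 (2022), 128--196.

\bibitem{lasarzik} R. Lasarzik, \emph{Measure-valued solutions to the Ericksen-Leslie model equipped with the Oseen-Frank energy}. Nonlinear Anal. 179 (2019), 146--183.

\bibitem{leslie} F. M. Leslie, \emph{Some constitutive equations for liquid crystals}. Arch. Ration. Mech. Anal. 28 (1968), 265--283.

\bibitem{lin89} F. Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}. Comm. Pure Appl. Math. 42 (1989), 789--814.

\bibitem{lin99} F. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}. Ann. of Math. 149 (1999), 785--829.

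\bibitem{LLW} F. Lin, J. Lin, C. Wang, \emph{Liquid crystal flows in two dimensions}. Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LL} F. Lin, C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}. Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LW3} F. Lin, C. Wang, \emph{Harmonic and quasi-harmonic spheres, part III. Rectifiability of the parabolic defect measure and generalized varifold flows}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 209--259.

\bibitem{LW} F. Lin, C. Wang, \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}. Comm. Pure Appl. Math. 69 (2016), 1532--1571. Statement numbers refer to arXiv:1408.4146.

\bibitem{LST} C. Liu, N. Sato, Y. Tonegawa, \emph{Two-phase flow problem coupled with mean curvature flow}. Interfaces Free Bound. 14 (2012), 185--203.

\bibitem{LT} Y. Liu, Y. Tonegawa, \emph{The sharp interface limit of the two-dimensional Navier-Stokes/Allen-Cahn system as a Brakke flow}. arXiv:2611.04631.

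\bibitem{smith} R. T. Smith, \emph{The second variation formula for harmonic mappings}. Proc. Amer. Math. Soc. 47 (1975), 229--236.

\end{thebibliography}

\end{document}
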